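\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\PR}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}^2}
\newcommand{\Hs}{\mathcal{H}_s}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}~~}

\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem*{theo}{Theorem}

\title{A short proof of the optimal rates for functional supervised classification with separation condition}
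\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gadat, Gerchinovitz and Marteau \cite{GGM} bounded the worst-case excess risk of a projection classifier in the two-class Gaussian white noise model, over pairs of Sobolev drifts at distance at least $\Delta$. We give a short, self-contained proof of their theorem, which also removes its logarithmic factors. The proof rests on one deterministic inequality: the excess risk of any plug-in rule is at most $\sqrt{2/\pi}$ times the total squared error on the two drifts, divided by the distance between the drifts. No margin condition and no concentration inequality is needed. We also recover their minimax lower bound by a conditioning argument that uses only the value of the Bayes risk.
\end{abstract}

\section{Introduction}
\label{s:intro}

In binary supervised classification, a sample $\cS_n=(X_i,Y_i)_{1\leq i\leq n}$ of independent copies of a pair $(X,Y)$ is used to guess the label $Y\in\{0,1\}$ of a fresh input $X$; see \cite{DGL96} for background. A natural strategy is to estimate the model and to insert the estimates into the optimal rule. Such a plug-in rule can converge faster than the estimates themselves \cite{AT07} when few inputs lie near the decision boundary. This is the margin condition, which goes back to \cite{MT99}.

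The case where $X$ is a diffusion path was studied by Cadre \cite{Cadre}. For the white noise model, Gadat, Gerchinovitz and Marteau \cite{GGM} obtained fast rates by checking a margin condition and combining it with deviation bounds for the regression function. The recent works \cite{EM26,MR26} follow this plan for other diffusions. Our purpose is to show that the white noise model requires neither ingredient.

\head{The functional model.} As in \cite{GGM}, the input is the path started at $0$ and given by
\begin{equation}\label{eq:model}
dX(t)=Yf(t)\,dt+(1-Y)g(t)\,dt+dW(t)\,,\qquad t\in[0,1]\,.
\end{equation}
Here $W$ is a standard Brownian motion, $Y$ is uniform on $\{0,1\}$ and independent of $W$, and the drifts $f,g\in\LL([0,1])$ are unknown. We fix an orthonormal basis $(\varphi_j)_{j\geq1}$ of $\LL([0,1])$ and write $c_j(h)=\langle\varphi_j,h\rangle$. For $s,R>0$ and $\Delta\geq0$, let
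\[
\Hs(R):=\Bigl\{h:\ \sum_{j\geq1}j^{2s}c_j(h)^2\leq R^2\Bigr\}
\qquad\text{and}\qquad
\cF_\Delta:=\bigl\{(f,g)\in\Hs(R)^2:\ \|f-g\|\geq\Delta\bigr\}\,.
\]

\head{Some notation.} The risk and the excess risk of a classifier $\Phi$ are
\[
\cR_{f,g}(\Phi):=\PR\bigl(\Phi(X)\neq Y\bigr)
\qquad\text{and}\qquad
\cE_{f,g}(\Phi):=\cR_{f,g}(\Phi)-\inf_{\Phi'}\cR_{f,g}(\Phi')\,.
\]
When $\Phi$ is built from $\cS_n$, the probability also integrates over $\cS_n$. The relevant dimension and rate are
\begin{equation}\label{eq:rate}
D_n:=(R^2n)^{\frac1{2s+1}}\,,\qquad d_n:=\lfloor D_n\rfloor\,,\qquad
\epsilon_n:=R^{\frac1{2s+1}}n^{-\frac s{2s+1}}\,,
\qquad\text{so that}\qquad
\epsilon_n^2=\frac{D_n}{n}=R^2D_n^{-2s}\,.
\end{equation}

\head{Main contributions and outline of the paper.} Section~\ref{s:prelim} reduces classification to estimation through one inequality, Proposition~\ref{prop:key}. Two results follow.
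\begin{itemize}
\item Section~\ref{s:upper} contains the main theorem of \cite{GGM}, for the same classifier $\hat\Phi_{d_n}$ and without the logarithms.
\begin{theo}[A]
For $n$ large enough and every $\Delta\geq0$, \ $\sup_{\cF_\Delta}\cE_{f,g}(\hat\Phi_{d_n})\leq\min\{2\epsilon_n,\,10\,\epsilon_n^2/\Delta\}$.
\end{theo}
The proof consists of Proposition~\ref{prop:key} and the usual bias--variance computation. It involves no truncated Bayes classifier, no high-probability event and no threshold to be tuned.

\item Section~\ref{s:lower} contains the matching lower bound of \cite{GGM}.
\begin{theo}[B]
For $n$ large enough, every $\Delta\in[0,R]$ and every classifier $\hat\Phi$, \ $\sup_{\cF_\Delta}\cE_{f,g}(\hat\Phi)\geq\frac1{73}\,e^{-R^2/4}\min\{\epsilon_n,\,\epsilon_n^2/\Delta\}$.
\end{theo}
The proof needs no packing, no Fano inequality and no estimate on the Gaussian measure of cones.
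\end{itemize}
The closest earlier arguments come from linear discriminant analysis, and above all from Girard \cite{Gir09}. They are discussed in Remarks~\ref{rem:key} and~\ref{rem:lower}. The proofs are in Appendices~\ref{s:A} and~\ref{s:B}, and the only outside result they use is Girsanov's formula. We do not revisit the separate result of \cite{GGM} on nearest neighbors.

\head{Other useful notation.} The norm and inner product are those of $\LL([0,1])$, and $\langle\varphi,X\rangle:=\int_0^1\varphi\,dX$. We denote by $G$ and $\gamma$ the distribution function and the density of $\cN(0,1)$, and we set $\gamma_0:=\max\gamma=(2\pi)^{-1/2}$. We also write $Z:=2Y-1$ and $Z_i:=2Y_i-1$, and we agree that $1/0=+\infty$.

\section{Preliminary results}
\label{s:prelim}

\subsection{Plug-in rules and the Bayes classifier}
\label{s:bayes}

To any deterministic pair $\tilde f,\tilde g\in\LL([0,1])$ we associate the plug-in rule
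\[
\Phi_{\tilde f,\tilde g}(X):=\mathds{1}\Bigl\{\langle\tilde f-\tilde g,X\rangle\geq\tfrac12\|\tilde f\|^2-\tfrac12\|\tilde g\|^2\Bigr\}\,.
\]
Its risk is given by a classical formula \cite[Chapter~6]{And03}, which we now derive. Write $f=m+h$ and $g=m-h$, and likewise $\tilde f=\tilde m+\tilde h$ and $\tilde g=\tilde m-\tilde h$. Let $u$ be a unit vector such that $\tilde h=\|\tilde h\|u$, chosen orthogonal to $h$ if $\tilde h=0$. Set
\[
\rho:=\|h\|=\tfrac12\|f-g\|\,,\qquad a:=\langle u,h\rangle\,,\qquad b:=\langle u,m-\tilde m\rangle\,.
\]
If $\tilde h\neq0$, the rule predicts $1$ exactly when $\langle u,X\rangle-\langle u,\tilde m\rangle=Za+b+\langle u,W\rangle$ is nonnegative. Since $\langle u,W\rangle\sim\cN(0,1)$ is independent of $Z$,
\begin{equation}\label{eq:risk}
\cR_{f,g}(\Phi_{\tilde f,\tilde g})=1-\frac{G(a+b)+G(a-b)}2\,.
\end{equation}
This remains true if $\tilde h=0$: the rule is then constant and $a=0$, so both sides equal $1/2$.

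By Girsanov's formula \cite[Section~3.5]{KS91}, the law of $X$ given $Y=1$ has density $\exp(\langle f,X\rangle-\|f\|^2/2)$ with respect to the Wiener measure, and similarly with $g$ given $Y=0$. The best classifier selects the larger density, so it is $\Phi_{f,g}$. For this rule $a=\rho$ and $b=0$, whence
\begin{equation}\label{eq:bayes}
\inf_\Phi\cR_{f,g}(\Phi)=1-G(\rho)\,.
\end{equation}
In particular, every classifier satisfies $\cR_{f,g}(\Phi)=1-\cR_{f,g}(1-\Phi)\leq G(\rho)$, and therefore
\begin{equation}\label{eq:trivial}
\cE_{f,g}(\Phi)\leq2G(\rho)-1\leq\gamma_0\|f-g\|\,.
\end{equation}

\subsection{Control of the excess risk by the squared error}

The next inequality is proved in Appendix~\ref{s:pkey}.

\begin{prop}\label{prop:key}
For all $f,g,\tilde f,\tilde g\in\LL([0,1])$ with $f\neq g$,
\[
\cE_{f,g}(\Phi_{\tilde f,\tilde g})\leq\sqrt{\frac2\pi}\;\frac{\|\tilde f-f\|^2+\|\tilde g-g\|^2}{\|f-g\|}\,.
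\]
\end{prop}

The constant cannot be lowered. Indeed, if $g=-f$ and $(\tilde f,\tilde g)=(-\lambda f,\lambda f)$ with $\lambda>0$, the two sides are $2G(\rho)-1$ and $2\gamma_0\rho(1+\lambda)^2$. Their ratio tends to $1$ as $\lambda,\rho\to0$.

\begin{rem}[Earlier bounds]\label{rem:key}
The idea of treating separately the direction of the hyperplane (through $a$) and its offset (through $b$) is not ours. Girard \cite[Theorem~5.1]{Gir09} bounds the excess risk of a linear rule in $\R^p$ by an angular term plus $b^2$, up to a universal constant. He deduces a bound of order $\|\tilde h-h\|^2/\rho+b^2$, which would also lead to the rate of Theorem~\ref{thm:upper}, with a constant depending on $R$. Second-order expansions of \eqref{eq:risk} are used in \cite{LPR15,CZ19}, and the role of the separation in finite dimension is studied in \cite{LYCR17,BW22}.

Proposition~\ref{prop:key} is a global form of these estimates, with the best constant and a proof of a few lines. The offset is also divided by the separation, so the two errors merge into the ordinary quadratic loss. Nothing is assumed about the size of the errors or of $\|f-g\|$, so the inequality can be integrated over the sample as it stands.
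\end{rem}

\section{Upper bound on the excess risk}
\label{s:upper}

\subsection{The projection classifier}

We recall the classifier of \cite{GGM}. Let $N_1$ and $N_0$ be the numbers of sample paths with labels $1$ and $0$. For $1\leq j\leq d_n$, let
\[
\hat\theta_j:=\frac1{N_1}\sum_{i:\,Y_i=1}\langle\varphi_j,X_i\rangle
\qquad\text{and}\qquad
\hat\mu_j:=\frac1{N_0}\sum_{i:\,Y_i=0}\langle\varphi_j,X_i\rangle\,,
\]
an empty average being $0$. The classifier $\hat\Phi_{d_n}$ predicts $1$ when the vector $(\langle\varphi_j,X\rangle)_{j\leq d_n}$ is at least as close to $\hat\theta$ as to $\hat\mu$ in Euclidean distance. Expanding the squared distances shows that
\[
\hat\Phi_{d_n}=\Phi_{\hat f,\hat g}\,,\qquad\text{where}\qquad
\hat f:=\sum_{j\leq d_n}\hat\theta_j\varphi_j\quad\text{and}\quad\hat g:=\sum_{j\leq d_n}\hat\mu_j\varphi_j\,.
\]

\subsection{Convergence rate under a smoothness assumption}

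We can now state the main result, whose proof is in Appendix~\ref{s:pupper}.

\begin{thm}\label{thm:upper}
Let $s,R>0$, and let $n$ satisfy $1\leq R^2n\leq2^n$. Then, for all $\Delta\geq0$,
\[
\sup_{(f,g)\in\cF_\Delta}\cE_{f,g}(\hat\Phi_{d_n})\leq\min\Bigl\{2\,\epsilon_n\,,\ \frac{10\,\epsilon_n^2}{\Delta}\Bigr\}\,.
\]
\end{thm}

\begin{rem}[Comparison with the original statement]
Theorem~1 of \cite{GGM} asserts that, for an absolute constant $c$ and all $n\geq N_{s,R}$, the same supremum is at most
\[
c\,\epsilon_n\log n\quad\text{if }\Delta<\epsilon_n\log n\,,\qquad\qquad
\frac c\Delta\,\epsilon_n^2\log^2n\quad\text{if }\Delta\geq\epsilon_n\log n\,.
\]
This follows from Theorem~\ref{thm:upper} with $c=10$ and $N_{s,R}=\max\{86,R^2,R^{-2}\}$. Indeed, for such $n$ we have $\log n\geq1$ and $1\leq R^2n\leq n^2\leq2^n$.
\end{rem}

\section{Lower bound on the excess risk}
\label{s:lower}

The following result shows that the rate of Theorem~\ref{thm:upper} is optimal. It is proved in Appendix~\ref{s:B}.

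\begin{thm}\label{thm:lower}
Let $s,R>0$, and let $n$ satisfy $R^2n\geq2^{2s+1}$. Then, for all $\Delta\in[0,R]$ and every classifier $\hat\Phi$ built from $\cS_n$,
\[
\sup_{(f,g)\in\cF_\Delta}\cE_{f,g}(\hat\Phi)\geq\frac{e^{-(\Delta^2+\epsilon_n^2)/8}}{51}\;\frac{\epsilon_n^2}{\sqrt{\Delta^2+\epsilon_n^2}}\,.
\]
\end{thm}

With $M:=\max\{\Delta,\epsilon_n\}$, the right-hand side is at least $e^{-M^2/4}\epsilon_n^2/(73M)$. Since $M\leq R$, this gives Theorem~B. The upper and lower bounds thus agree up to a factor depending only on $R$. We do not try to close this remaining gap.

\begin{rem}[Comparison with earlier lower bounds]\label{rem:lower}
Theorem~2 of \cite{GGM} assumes $0<\Delta\leq R/2$ and $n\geq\max\{R^{1/s},\,4(32\log2+2)^{2s+1}/(3R^2)\}$. Its lower bound is $c\,e^{-2R^{2/(2s+1)}}\epsilon_n$ if $\Delta<\epsilon_n$, and $c\,e^{-2\Delta^2}\epsilon_n^2/\Delta$ otherwise. These assumptions imply ours and $\epsilon_n^2\leq R^{2/(2s+1)}$, so that theorem follows with $c=1/73$.

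Our proof borrows several ideas. The prior on a hypercube goes back to Assouad \cite{Ass83}, and placing the separation on the first coefficient is taken from \cite{GGM}. Priors on the mean are used for related lower bounds in \cite{MNS21}, and the exponent $\Delta^2/8$ appears in \cite{Gir09,CZ19}. Viewing a noisy observation of a sign as a degraded erasure is a standard device of coding theory \cite{RU08}.
\end{rem}

\appendix

\section{Proof of the upper bound}
\label{s:A}

\subsection{Proof of Proposition~\ref{prop:key} (control of the excess risk)}
\label{s:pkey}

We keep the notation of Section~\ref{s:bayes}. Since $a\leq\rho$ and $G$ is $\gamma_0$-Lipschitz, we have $G(a\pm b)\geq G(\rho\pm b)-\gamma_0(\rho-a)$. Hence \eqref{eq:risk} and \eqref{eq:bayes} give
\begin{equation}\label{eq:split}
\cE_{f,g}(\Phi_{\tilde f,\tilde g})=G(\rho)-\frac{G(a+b)+G(a-b)}2
\leq\gamma_0(\rho-a)+\frac12\int_0^{|b|}\bigl[\gamma(\rho-y)-\gamma(\rho+y)\bigr]\,dy\,.
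\end{equation}
For the first term, note that $\|\tilde h-\rho u\|=\bigl|\|\tilde h\|-\|h\|\bigr|\leq\|\tilde h-h\|$. By the triangle inequality,
\[
2\rho(\rho-a)=\|h-\rho u\|^2\leq4\|\tilde h-h\|^2\,.
\]
For the second term, note that $\psi(x):=x\gamma(x)$ is $\gamma_0$-Lipschitz, because $\psi'(x)=(1-x^2)\gamma(x)$ and $|1-x^2|\leq\max\{1,x^2\}\leq e^{x^2/2}$. Thus, for $y\geq0$,
\[
\rho\bigl[\gamma(\rho-y)-\gamma(\rho+y)\bigr]=\psi(\rho-y)-\psi(\rho+y)+y\bigl[\gamma(\rho-y)+\gamma(\rho+y)\bigr]\leq4\gamma_0\,y\,.
\]
We insert both bounds into \eqref{eq:split}, then use $|b|\leq\|\tilde m-m\|$ and the parallelogram identity:
\[
\cE_{f,g}(\Phi_{\tilde f,\tilde g})\leq\frac{\gamma_0}\rho\Bigl(2\|\tilde h-h\|^2+b^2\Bigr)
\leq\frac{\gamma_0}\rho\Bigl(\|\tilde f-f\|^2+\|\tilde g-g\|^2\Bigr)\,.
\]
This is the claim, since $\gamma_0/\rho=\sqrt{2/\pi}\,/\,\|f-g\|$. \qed

\subsection{Proof of Theorem~\ref{thm:upper} (excess risk of $\hat\Phi_{d_n}$)}
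\label{s:pupper}

Let $(f,g)\in\cF_\Delta$. By \eqref{eq:trivial} we may assume that $f\neq g$. Given the labels, and if $N_1>0$, each $\hat\theta_j-c_j(f)$ is $\cN(0,1/N_1)$. If $N_1=0$, which has probability $2^{-n}$, then $\|\hat f-f\|=\|f\|\leq R$. Moreover,
\[
\E\Bigl[\frac{\mathds{1}\{N_1>0\}}{N_1}\Bigr]\leq\E\Bigl[\frac2{N_1+1}\Bigr]=\frac{2^{1-n}}{n+1}\sum_{k=0}^n\binom{n+1}{k+1}\leq\frac4n\,.
\]
Therefore
\[
\E\|\hat f-f\|^2\leq\frac{4d_n}n+\sum_{j>d_n}c_j(f)^2+R^22^{-n}
\leq\frac{4D_n}n+R^2D_n^{-2s}+\frac1n\leq6\,\epsilon_n^2\,,
\]
where we used $R^2n\leq2^n$, then \eqref{eq:rate} and $D_n\geq1$. The same bound holds for $\hat g$.

The pair $(X,Y)$ is independent of $\cS_n$, so we can apply Proposition~\ref{prop:key} conditionally on $\cS_n$ and take expectations:
\[
\cE_{f,g}(\hat\Phi_{d_n})\leq\frac{24\gamma_0\,\epsilon_n^2}{\|f-g\|}\leq\frac{10\,\epsilon_n^2}{\Delta}\,.
\]
Multiplying the first of these inequalities by \eqref{eq:trivial} yields $\cE_{f,g}(\hat\Phi_{d_n})^2\leq24\gamma_0^2\,\epsilon_n^2\leq4\epsilon_n^2$. \qed

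\section{Proof of the minimax lower bound (Theorem~\ref{thm:lower})}
\label{s:B}

We draw the signs of the coefficients of $f=-g$ at random. The sample leaves a fixed fraction of these signs completely undetermined, and the corresponding coordinates of $X$ then carry no information on $Y$.

\head{Step 1: a prior on the drifts.} Write $d=d_n$ and $\tau=1/(2\sqrt n)$. Since $D_n\geq2$, we have $d\geq2$ and $d-1\geq D_n/3$. Let $\sigma_2,\dots,\sigma_d$ be independent uniform signs, and take $(f,g)=(h,-h)$ with
\[
h:=\frac\Delta2\,\varphi_1+\tau\sum_{j=2}^d\sigma_j\varphi_j\,.
\]
The norm $\rho=\|h\|>0$ does not depend on the signs, and
\begin{equation}\label{eq:rho}
\Delta^2\leq4\rho^2=\Delta^2+\frac{d-1}n\leq\Delta^2+\epsilon_n^2\,.
\end{equation}
Also $\sum_jj^{2s}c_j(h)^2\leq\Delta^2/4+d^{2s+1}/(4n)\leq R^2$. Hence $(h,-h)\in\cF_\Delta$ for all signs. From now on, $\PR$ and $\E$ also integrate over the signs. Bounding the supremum by the average and using \eqref{eq:bayes}, we get
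\begin{equation}\label{eq:average}
\sup_{(f,g)\in\cF_\Delta}\cE_{f,g}(\hat\Phi)\geq\PR\bigl(\hat\Phi(X)\neq Y\bigr)-1+G(\rho)\,.
\end{equation}

\head{Step 2: erased signs.} For $j\geq1$, let $V_j:=\bigl(Z_i\langle\varphi_j,X_i\rangle\bigr)_{1\leq i\leq n}$. A path is almost surely determined by its coefficients, so the labels and the $V_j$ determine $\cS_n$. Given the signs and the labels, the $V_j$ are independent and $V_j\sim\cN(c_j(h)\mathbf 1,I_n)$, where $\mathbf 1=(1,\dots,1)$.

Let $p_\pm$ be the density of $\cN(\pm\tau\mathbf 1,I_n)$, and let $q:=\min\{p_+,p_-\}$. Using uniform variables $U_2,\dots,U_d$ on $[0,1]$, independent of each other and of everything else, define
\[
K:=\bigl\{2\leq j\leq d:\ U_j\leq q(V_j)/p_{\sigma_j}(V_j)\bigr\}\,.
\]
For either choice of sign and any Borel set $B\subseteq\R^n$,
\begin{equation}\label{eq:erasure}
\PR\bigl(\sigma_j=\pm1,\ V_j\in B,\ j\in K\bigr)=\frac12\int_Bq\,.
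\end{equation}
Since $p_+(v)\leq p_-(v)$ exactly when $\sum_iv_i\leq0$, it follows that
\begin{equation}\label{eq:sizeK}
\PR(j\in K)=\int q=2-2G(\tau\sqrt n)\geq1-\gamma_0\geq\frac35\,,
\qquad\text{so}\qquad
\tau^2\,\E|K|\geq\frac1{4n}\cdot\frac35\cdot\frac{D_n}3=\frac{\epsilon_n^2}{20}\,.
\end{equation}
Let $\cG$ be the $\sigma$-field generated by the sample labels, all the $V_j$, the set $K$ and the signs $(\sigma_j)_{j\notin K}$. The triples $(\sigma_j,V_j,U_j)$, $2\leq j\leq d$, are independent of each other, of the labels and of the remaining $V_j$. The right-hand side of \eqref{eq:erasure} does not depend on the sign. Hence, given $\cG$, the signs $(\sigma_j)_{j\in K}$ are still independent and uniform.

\head{Step 3: reduction to a model with closer drifts.} The new path $X$ has drift
\[
Zh=m_0+Zh_0\,,\qquad\text{where}\qquad
h_0:=h-\tau\sum_{j\in K}\sigma_j\varphi_j\quad\text{and}\quad m_0:=\tau\sum_{j\in K}Z\sigma_j\varphi_j\,.
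\]
The function $h_0$ is $\cG$-measurable, and $\|h_0\|^2=\rho^2-\tau^2|K|$. The pair $(Z,W)$ is independent of $\cG$ and of the signs. By Step~2, the products $(Z\sigma_j)_{j\in K}$ are independent uniform signs given $(\cG,Z,W)$. Consequently $(Z,W)$ is independent of $(\cG,m_0)$.

Conditionally on $(\cG,m_0)$, the pair $(X,Y)$ therefore follows Model~\eqref{eq:model} with drifts $m_0\pm h_0$, while $\hat\Phi$ is a fixed classifier. By \eqref{eq:bayes}, its conditional risk is at least $1-G(\|h_0\|)$. Since $\gamma$ decreases on $[0,\rho]$, inequality \eqref{eq:average} gives
\[
\sup_{(f,g)\in\cF_\Delta}\cE_{f,g}(\hat\Phi)\geq\E\bigl[G(\rho)-G(\|h_0\|)\bigr]
\geq\gamma(\rho)\,\E\Bigl[\frac{\rho^2-\|h_0\|^2}{2\rho}\Bigr]
=\frac{\gamma(\rho)}{2\rho}\,\tau^2\,\E|K|\,.
\]
The theorem follows from \eqref{eq:rho}, \eqref{eq:sizeK} and $20\sqrt{2\pi}\leq51$. \qed

\end{document}
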